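\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\M{{\mathcal M}}
\def\PP{{\mathcal P}}
\def\eps{\varepsilon}

\title{Multifractal analysis beyond the recurrent set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For expanding interval maps coded by a mixing countable Markov shift, Iommi, Jordan and Todd proved a conditional variational principle for quotients of Birkhoff sums on the recurrent set, and showed that it can fail on the whole repeller. We prove a conditional variational principle that also accounts for transient orbits, with invariant measures replaced by non-stationary product measures. It holds at every real level and for unbounded potentials, and it omits only orbits that escape exponentially fast. It gives the dimension of the entire level set whenever the transition graph has subexponential growth, or the lengths of the partition intervals have convergence exponent zero. We show that no formula in terms of thermodynamic data can cover all maps with a small positive exponent, and that conformal measures cannot replace the non-stationary ones.
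\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be an expanding Markov map of the interval with repeller $X^\infty$, and let $\phi$ and $\psi>0$ be potentials. Writing $S_ng=\sum_{i=0}^{n-1}g\circ T^i$, we consider the level sets
\[
J(\alpha):=\Big\{x\in X^\infty:\lim_{n\to\infty}\frac{S_n\phi(x)}{S_n\psi(x)}=\alpha\Big\}.
\]
A conditional variational principle expresses the Hausdorff dimension of $J(\alpha)$ as a supremum of entropy divided by Lyapunov exponent, under a constraint on integrals. With finitely many branches and H\"older data, Barreira and Saussol \cite{bs} showed that the dimension is
\begin{equation}\label{eq:V}
V(\alpha):=\sup\Big\{\frac{h(\rho)}{\lambda(\rho)}:\rho\text{ an invariant probability},\ \frac{\int\phi\,d\rho}{\int\psi\,d\rho}=\alpha\Big\}.
\end{equation}
Results of this kind are also known for countably many branches when the coding is a full or finitely irreducible shift \cite{fjlr,ij,jt}. In general the constraint must then be relaxed to a shrinking neighbourhood of $\alpha$.

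For an arbitrary mixing countable Markov shift, orbits can escape to infinity in ways that no invariant probability detects. Iommi, Jordan and Todd \cite[Theorem 2.3]{ijt} proved that \eqref{eq:V}, taken over measures for which $\psi$ and $\log|T'|$ are integrable, is the dimension of the \emph{recurrent part} of $J(\alpha)$. They assume that $\alpha$ is an interior level and that the averages of $\psi$ are bounded on that set. They also showed that the formula can fail for the whole of $J(\alpha)$, using a map $F_\lambda$ studied in \cite{sv,bt}. Rush \cite{r} treated the recurrent part for countably many Birkhoff averages at all levels. He also described the whole level sets when the potentials and $\log|T'|$ have limits at infinity, in which case all transient orbits share a single level. For $\mathbb Z$- and $\N$-extensions of maps with finitely many branches, the dimensions of escaping sets have been computed from the pressure of the base by Gr\"oger, Jaerisch and Kesseb\"ohmer \cite{gjk} and by Jaerisch and Kesseb\"ohmer \cite{jk}. These results on transient orbits all rely on the system being homogeneous at infinity.

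Our purpose is to give a variational principle for the whole level set that needs no such homogeneity. We use measures under which the orbit visits prescribed partition elements at prescribed times $n_j$ and moves independently in between. We call them \emph{pinned measures}. Suppose, for instance, that the partition $\{X_i\}$ satisfies
\begin{equation}\label{eq:thin}
\sum_i|X_i|^t<\infty\quad\text{for every }t>0,
\end{equation}
as it does for $F_\lambda$. Theorem \ref{thm:main} then says that, for all locally H\"older $\phi$ and $\psi$ with $\inf\psi>0$ and for every $\alpha\in\R$,
\[
\dim_HJ(\alpha)=\sup\Big\{\liminf_{j\to\infty}\frac{H_j(\mu)}{\Lambda_j(\mu)}:\mu\text{ pinned},\ \lim_{j\to\infty}\frac{\int S_{n_j}\phi\,d\mu}{\int S_{n_j}\psi\,d\mu}=\alpha\Big\}.
\]
Here $H_j$ is the entropy and $\Lambda_j$ the mean logarithmic contraction of cylinders up to time $n_j$. The same formula holds if the transition graph has subexponential growth or big images. For an arbitrary map it holds on an explicit set containing all recurrent orbits and all orbits that escape subexponentially. On the recurrent set it reduces to a supremum over invariant measures, so it extends the theorem of \cite{ijt}.

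Section \ref{sec:ex} shows that two features of this result cannot be avoided. First, \eqref{eq:thin} cannot be weakened to convergence for one value of $t$, however small. Under that weaker assumption two maps can have the same coding, slopes, cylinder lengths and potentials, and still have different spectra. Hence no thermodynamic formula is valid for all maps. Second, even under \eqref{eq:thin}, a level set of positive dimension can be null for every conformal measure of every locally H\"older potential. For exponentially escaping orbits, such as those going to infinity in a regular tree, we obtain only a lower bound.

Concatenating different measures is a familiar way to get lower bounds \cite{gr,ij}. The supports of pinned measures are limit sets of non-autonomous systems of the kind studied by Rempe-Gillen and Urba\'nski \cite{ru}. Das and Simmons \cite{ds} used non-stationary product measures to compute the dimension of self-affine sponges, another setting where invariant measures do not suffice. The main point here is the upper bound, which extracts such a product from an arbitrary level set by a version of the method of types. The lower bound uses a vector balancing argument of B\'ar\'any and Grinberg \cite{bg} to pass from a constraint on integrals to pointwise convergence.

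\section{Notation and statement of results}

\subsection{Symbolic spaces}
Let $(\Sigma,\sigma)$ be a topologically mixing one-sided Markov shift on the alphabet $\N=\{1,2,\dots\}$, with sequences written $x_0x_1\dots$. A \emph{path} of length $|w|=n\ge0$ from $a$ to $b$ is an admissible word $w=w_0\dots w_n$ with $w_0=a$ and $w_n=b$. It is a \emph{loop} if $a=b$. If $u$ ends where $v$ begins, $uv$ denotes the concatenated path, of length $|u|+|v|$. A function is \emph{locally H\"older} if there are $C>0$ and $\gamma<1$ such that, for each $n\ge1$, it varies by at most $C\gamma^n$ when the first $n$ symbols are fixed. It need not be bounded.

\subsection{The class of maps}
We work with the EMV maps of \cite{ijt}. Let $X_1,X_2,\dots$ be disjoint subintervals of $[0,1]$ such that the closure of their set of endpoints has dimension zero. Let $T:\bigcup_aX_a\to[0,1]$, and let $X^\infty$ be the set where all iterates are defined. Then $T$ is an \emph{EMV map} if:
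\begin{enumerate}
\item it is $C^1$ on the interior of each $X_a$;
\item it is Markov, and is coded by a mixing shift $\Sigma$ through a continuous bijection $\Sigma\to X^\infty$;
\item for some $\xi>1$, $\liminf_n\frac1n\log|(T^n)'x|>\log\xi$ for every $x\in X^\infty$;
\item $\log|T'|$ is locally H\"older.
\end{enumerate}
For a path $w$ put $I_w:=\bigcap_{k\le|w|}T^{-k}X_{w_k}$. As in the proofs of \cite{ijt}, (2) and (4) are understood in the usual way: $T$ maps $X_a$ homeomorphically onto an interval that contains $X_b$ whenever $ab$ is admissible, and the variations of $\log|T'|$ are taken over the intervals $I_w$. We identify points of $X^\infty$ with their codes. Let $\mathcal R$ be the class of locally H\"older potentials and $\mathcal R_0$ the subclass of those with positive infimum.

Fix $\phi\in\mathcal R$, $\psi\in\mathcal R_0$ and $\alpha\in\R$, and set
\[
f:=\phi-\alpha\psi,\qquad Q_n:=\frac{S_n\phi}{S_n\psi},\qquad \ell(w):=\log\frac{|X_{w_0}|}{|I_w|}\ge0 .
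\]
Write $I_n(x):=I_{x_0\dots x_n}$ and $L_n(x):=\ell(x_0\dots x_n)$, so that $L_n(x)$ is non-decreasing in $n$. For each path choose a point $x_w\in I_w\cap X^\infty$, and put $g(w):=S_{|w|}g(x_w)$ for $g\in\mathcal R$.

There is a constant $D$ such that the $n$th Birkhoff sums of $\phi,\psi,f$ and $\log|T'|$ vary by at most $D$ when the first $n$ symbols are fixed. By the mean value theorem we may also assume that
\begin{equation}\label{eq:dist}
\Big|L_n(x)-\log|(T^n)'x|-\log\frac{|X_{x_0}|}{|X_{x_n}|}\Big|\le D,\qquad |\ell(uv)-\ell(u)-\ell(v)|\le D.
\end{equation}
Thus $\ell,\phi,\psi$ and $f$ are additive over a concatenation of $j$ paths up to an error $O(j)$. By (3), every $x\in X^\infty$ satisfies
\begin{equation}\label{eq:grow}
L_n(x)\ge n\log\xi+\log(1/|X_{x_n}|)\quad\text{for all large }n.
\end{equation}

\begin{defi}
The \emph{recurrent}, \emph{conical} and \emph{slow} sets are
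\begin{align*}
X_R&:=\{x\in X^\infty:\text{for some }a,\ x_n=a\text{ for infinitely many }n\},\\
X_C&:=\{x\in X^\infty:\text{for some }a,\ x_na\text{ is admissible for infinitely many }n\},\\
X_S&:=\{x\in X^\infty:\log x_n=o(L_n(x))\}.
\end{align*}
We put $X_*:=X_C\cup X_S$.
\end{defi}

Clearly $X_R\subset X_C$. By \eqref{eq:grow}, if $x\notin X_*$ then $x_n$ tends to infinity and grows at least exponentially along a subsequence. The set $X_S$ depends on how the alphabet is labelled, and any labelling may be used.

\subsection{Hausdorff dimension}
We adopt the convention $\dim_H\emptyset=\sup\emptyset=-\infty$, so our formulas also decide whether a level set is empty. Let $E\subset\R$ be a Borel set and $s>0$. If $E$ carries a probability $\omega$ with $\omega(\Delta)\le C|\Delta|^s$ for all short intervals $\Delta$, then $\dim_HE\ge s$ (the mass distribution principle). Conversely, if $\dim_HE>s$ then such a measure exists (Frostman's lemma, \cite[Theorem 8.8]{ma}).

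\subsection{Pinned measures}
Take times $0=n_0<n_1<\cdots$ and symbols $a_0,a_1,\dots$. For $j\ge1$ take a non-empty finite set $W_j$ of paths of length $n_j-n_{j-1}$ from $a_{j-1}$ to $a_j$, and a positive probability vector $p_j$ on $W_j$. Let $\mu$ be the law of the point obtained by concatenating independent paths with laws $p_1,p_2,\dots$, and let $K_\mu$ be the set of all concatenations. With $H(p)=-\sum_wp(w)\log p(w)$, put
\[
H_j:=\sum_{i\le j}H(p_i),\quad \Lambda_j:=\int L_{n_j}d\mu,\quad \Phi_j:=\int S_{n_j}\phi\,d\mu,\quad \Psi_j:=\int S_{n_j}\psi\,d\mu .
\]

\begin{defi}\label{def:pin}
Such a measure $\mu$ is \emph{pinned} if, as $j\to\infty$,
\begin{enumerate}
\item[(P1)] $j=o(n_j)$ and $j^2=o(\Lambda_j)$;
\item[(P2)] $S_{n_j}\psi/\Psi_j$ and $L_{n_j}/\Lambda_j$ stay bounded away from $0$ and $\infty$, uniformly on $K_\mu$;
\item[(P3)] $\max_{W_j}\ell=o(\Lambda_j)$ along those $j$ for which $\#W_j>1$;
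\item[(P4)] $\max_{n_{j-1}\le n\le n_j}|Q_n-Q_{n_j}|\to0$ uniformly on $K_\mu$.
\end{enumerate}
Let $\PP(\alpha)$ be the set of pinned measures with $\Phi_j/\Psi_j\to\alpha$, and let
\[
d(\mu):=\liminf_{j\to\infty}H_j/\Lambda_j.
\]
\end{defi}

Conditions (P1)--(P4) do not involve $\alpha$. They play the role of the integrability conditions in \eqref{eq:V}. For bounded data, as in Corollary \ref{cor:press} below, they hold as soon as $n_j/n_{j-1}\to1$ and $n_j/j^2\to\infty$. Distinct paths of equal length give disjoint intervals, so $\log\#W_j\le\max_{W_j}\ell$ and, by Jensen's inequality, $0\le d(\mu)\le1$.

\subsection{Main results}

\begin{teo}\label{thm:main}
Let $T$ be an EMV map, $\phi\in\mathcal R$ and $\psi\in\mathcal R_0$. For every $\alpha\in\R$,
\begin{equation}\label{eq:main}
\dim_H(J(\alpha)\cap X_*)=\sup\{d(\mu):\mu\in\PP(\alpha),\ K_\mu\subset X_*\}.
\end{equation}
Suppose moreover that one of the following holds:
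\begin{enumerate}
\item[(a)] $\sum_i|X_i|^t<\infty$ for every $t>0$;
\item[(b)] the number of symbols reachable from a fixed symbol in at most $n$ steps is $e^{o(n)}$;
\item[(c)] there is a finite set of symbols containing a successor of every symbol.
\end{enumerate}
Then the alphabet can be labelled so that $X_*=X^\infty$, and for every $\alpha\in\R$,
\[
\dim_HJ(\alpha)=\sup\{d(\mu):\mu\in\PP(\alpha)\}.
\]
\end{teo}

To compare this with \eqref{eq:V}, let $\M_c$ be the set of ergodic invariant probabilities that charge only finitely many $X_i$. Write $\lambda(\rho)=\int\log|T'|\,d\rho$ and
\[
V^*(\alpha):=\lim_{\eps\to0}\sup\Big\{\frac{h(\rho)}{\lambda(\rho)}:\rho\in\M_c,\ \Big|\frac{\int\phi\,d\rho}{\int\psi\,d\rho}-\alpha\Big|\le\eps\Big\}.
\]

\begin{prop}\label{prop:con}
For every $\alpha\in\R$,
\[
\dim_H(J(\alpha)\cap X_C)=\dim_H(J(\alpha)\cap X_R)=V^*(\alpha),
\]
and this number equals $\sup\{d(\mu):\mu\in\PP(\alpha),\ K_\mu\subset X_R\}$.
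\end{prop}

This part of the theorem adapts known arguments: compare \cite{ij} for full shifts and \cite{r} for $\psi\equiv1$. Remark \ref{rem:ijt} explains how \cite[Theorem 2.3]{ijt} is recovered from it.

The recurrent spectrum is described in \cite{ijt} by the Gurevich pressure, which counts loops. For bounded data the whole spectrum has a similar description, in terms of paths between two different symbols. Put
\[
Z_m^{a,b}(q,s):=\sum_we^{qf(w)-s\ell(w)},
\]
where the sum is over all paths of length $m$ from $a$ to $b$.

\begin{coro}[Pressure formula]\label{cor:press}
Suppose that $X_*=X^\infty$, that $\phi$ and $\psi$ are bounded, and that $\ell$ is bounded away from $0$ and $\infty$ on paths of length one. Then $\dim_HJ(\alpha)$ is the supremum of those $s$ for which there are symbols $a_j$, positive numbers $\eps_j\to0$ and times $n_j$, with $n_j/n_{j-1}\to1$ and $n_j/j^2\to\infty$, such that
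\begin{equation}\label{eq:press}
\liminf_{k\to\infty}\frac1{n_k}\sum_{j\le k}\inf_{q\in\R}\big(\log Z^{a_{j-1},a_j}_{m_j}(q,s)+\eps_jm_j|q|\big)\ge0,
\end{equation}
where $m_j=n_j-n_{j-1}$.
\end{coro}

Under a symmetry assumption, invariant measures give the whole spectrum. Let $\bar w$ be the word $w$ read backwards.

\begin{coro}[Reversible systems]\label{cor:rev}
Suppose that $X_*=X^\infty$, that the transition matrix is symmetric, and that $\sup_{|w|=n}|g(w)-g(\bar w)|=o(n)$ for $g=\ell,\phi,\psi$. Then $\dim_HJ(\alpha)=V^*(\alpha)$ for every $\alpha\in\R$.
\end{coro}

For example, let $X_i=[\frac1{2i},\frac1{2i-1}]$ and $X_0=\emptyset$, and let $T$ map $X_i$ affinely onto the convex hull of $X_{i-1}\cup X_i\cup X_{i+1}$. Then (b) holds. For a path from $a$ to $b$ we have $\ell(w)-\ell(\bar w)=\log(|X_a||TX_a|)-\log(|X_b||TX_b|)$, which is $o(|w|)$. So Corollary \ref{cor:rev} applies to all bounded $\phi$ and $\psi\in\mathcal R_0$ that are constant on each $X_i$, however they oscillate as $i\to\infty$.

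\section{Proof of Theorem \ref{thm:main}}

We prove the lower bound first, and then the upper bounds on $X_S$ and on $X_C$. All error terms are uniform over the points and paths under consideration, and $C$ denotes a constant that may change from line to line.

\subsection{The lower bound}
The definition of $\PP(\alpha)$ does not require that $\mu(J(\alpha))>0$. We shall find a subset of $K_\mu$ that lies in $J(\alpha)$ and retains the entropy of $\mu$. The tool is the following form of the argument of \cite{bg}.

\begin{lema}\label{lem:bal}
Let $A_1,A_2,\ldots\subset\R^2$ be finite sets, and let $z_j$ lie in the convex hull of $A_j$. There are $y_j\in A_j$ such that, for every linear functional $\chi$ and every $j$,
\[
\Big|\sum_{i\le j}\chi(y_i-z_i)\Big|\le2\max_{i\le j}\operatorname{diam}\chi(A_i).
\]
\end{lema}

\begin{proof}
By induction on $j$ we choose probability vectors $\theta_i^j$ on $A_i$, for $i\le j$, with three properties: their barycentres add up to $z_1+\dots+z_j$; the support of $\theta_i^j$ lies in that of $\theta_i^{j-1}$ for $i<j$; and at most two of them are not point masses.

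The families with the first two properties form a compact polytope. It is non-empty, since we may append to the previous family a vector with barycentre $z_j$. It is defined by $j+2$ linear equations in non-negative variables, so a vertex has at most $j+2$ non-zero coordinates. A vertex therefore has the third property.

Now take $y_i\in\bigcap_{j\ge i}\operatorname{supp}\theta_i^j$. For each $j$, the point $y_i$ is the barycentre of $\theta_i^j$ for all but at most two $i\le j$. This gives the bound.
\end{proof}

\begin{lema}\label{lem:low}
For each $\mu\in\PP(\alpha)$ there is $\nu\in\PP(\alpha)$ such that $K_\nu\subset K_\mu$, $d(\nu)\ge d(\mu)$, $Q_n\to\alpha$ uniformly on $K_\nu$, and $\dim_HK_\nu\ge d(\mu)$. In particular $\dim_H(J(\alpha)\cap K_\mu)\ge d(\mu)$.
\end{lema}

\begin{proof}
Let $s=d(\mu)$. We first show that
\begin{equation}\label{eq:small}
\max_{w\in W_j}|f(w)|=o(\Psi_j).
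\end{equation}
Fix $w\in W_j$ and $z\in I_w\cap T^{n_{j-1}}K_\mu$, and put $a=S_{|w|}f(z)$ and $b=S_{|w|}\psi(z)$. Let $x\in K_\mu$ be the random point that follows $j-1$ independent paths with laws $p_1,\dots,p_{j-1}$ and then follows $z$. Put $A=S_{n_{j-1}}f(x)$ and $B=S_{n_{j-1}}\psi(x)$. Then
\[
Q_{n_j}(x)-Q_{n_{j-1}}(x)=\frac{aB-bA}{B(B+b)},
\]
so (P2) and (P4) give $|aB-bA|\le o(\Psi_j)B$. Taking expectations, we get $|a|\le b\,|\mathbb EA|/\mathbb EB+o(\Psi_j)$. Now $\mathbb EA=\Phi_{j-1}-\alpha\Psi_{j-1}+O(1)$, $\mathbb EB=\Psi_{j-1}+O(1)$ and $b\le C\Psi_j$. This proves \eqref{eq:small}.

Partition $W_j$ into classes according to the values of $\lfloor j^2f(w)/\Psi_j\rfloor$ and $\lfloor j^2\ell(w)/(1+\Lambda_j)\rfloor$. By \eqref{eq:small} and (P3) there are at most $Cj^4$ classes $G$. Hence
\[
\sum_Gp_j(G)\log\#G\ge H(p_j)-\log(Cj^4).
\]
Choose a path $w_G$ in each class, and set
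\[
Y(G):=\big(f(w_G),\ \log\#G-s\ell(w_G)\big),\qquad z_j:=\sum_Gp_j(G)Y(G).
\]
The sequences $\Psi_j$ and $\Lambda_j$ are non-decreasing and unbounded. Therefore $\sum_{i\le j}\Psi_i/i^2=o(\Psi_j)$, and likewise for $\Lambda_j$. Using (P1), the first coordinate of $z_1+\dots+z_j$ is
\[
\Phi_j-\alpha\Psi_j+O\Big(j+\sum_{i\le j}\Psi_i/i^2\Big)=o(\Psi_j),
\]
and the second is at least
\[
H_j-s\Lambda_j-O\Big(j\log(j+1)+\sum_{i\le j}\Lambda_i/i^2\Big)\ge-o(\Lambda_j).
\]
For the set $A_j$ of vectors $Y(G)$ with $G\subset W_j$, the two coordinate projections have diameters $o(\Psi_j)$ and $o(\Lambda_j)$. This is trivial if $\#W_j=1$, and otherwise follows from \eqref{eq:small} and (P3). The same bounds hold for the maxima of these diameters over $i\le j$.

Lemma \ref{lem:bal} now provides classes $G_j\subset W_j$ for which the partial sums of $Y(G_j)$ satisfy the same estimates as those of $z_j$. Let $\nu$ be the product of the uniform measures on the $G_j$, and let $N_j=\prod_{i\le j}\#G_i$. By (P2), for $x\in K_\nu$,
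\begin{equation}\label{eq:sel}
S_{n_j}f(x)=o(S_{n_j}\psi(x)),\qquad \log N_j\ge(s-o(1))L_{n_j}(x).
\end{equation}
Together with (P4) this shows that $Q_n\to\alpha$ uniformly on $K_\nu$. The measure $\nu$ inherits (P1)--(P4) from $\mu$, so $\nu\in\PP(\alpha)$ and $d(\nu)\ge s$.

It remains to bound the dimension, and we may assume $s>0$. Let $0<t<s$. Since $\log\#G_j=o(\Lambda_j)$, \eqref{eq:sel} gives
\[
\nu(I_{n_{j-1}}(x))=1/N_{j-1}\le|I_{n_j}(x)|^t
\]
for all large $j$ and all $x\in K_\nu$. Let $\Delta$ be a short interval. For $x\in\Delta\cap K_\nu$, let $j$ be the first index with $|I_{n_j}(x)|<|\Delta|$. This index is uniformly large, because each $W_i$ is finite. So $I_{n_{j-1}}(x)$ has length at least $|\Delta|$ and mass at most $|\Delta|^t$. Any two of these intervals are nested or disjoint, and all of them meet $\Delta$, so at most three are maximal. Thus $\nu(\Delta)\le3|\Delta|^t$, and $\dim_HK_\nu\ge t$.
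\end{proof}

\subsection{The upper bound on the slow set}
The next lemma is the heart of the proof. We record a small amount of information about each orbit. The record is detailed enough that pieces of orbits with the same record can be exchanged without leaving $J(\alpha)$, and short enough that some record is shared by very many pieces.

\begin{lema}\label{lem:up}
We have $\dim_H(J(\alpha)\cap X_S)\le\sup\{d(\mu):\mu\in\PP(\alpha),\ K_\mu\subset X_S\}$.
\end{lema}

\begin{proof}
The point mass at any $x\in J(\alpha)$ belongs to $\PP(\alpha)$: take $n_j=j^3$ and use \eqref{eq:grow}. So we may assume that the dimension is positive. Let
\[
0<s<s'<\dim_H(J(\alpha)\cap X_S),
\]
and let $\omega$ be a probability on $J(\alpha)\cap X_S$ with $\omega(\Delta)\le C|\Delta|^{s'}$ for all intervals $\Delta$. By \eqref{eq:grow}, $\log\max\{n,x_0,\dots,x_n\}=o(L_n(x))$ on $X_S$. Egorov's theorem gives a set $E\subset J(\alpha)\cap X_S$ with $\omega(E)>0$, an integer $t_0\ge1$ and numbers $1\ge\eta_n\searrow0$ such that, for $x\in E$ and $n\ge t_0$,
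\begin{equation}\label{eq:ego}
|Q_n(x)-\alpha|\le\eta_n,\qquad L_n(x)\ge1,\qquad\max\{n,x_0,\dots,x_n\}\le e^{\eta_nL_n(x)}.
\end{equation}
We may assume that all points of $E$ begin with the same path of length $t_0$. Choose integers $1\le m_j\le\sqrt j$ with $m_j\to\infty$ and $m_j^2\eta_j\to0$.

\smallskip
\emph{Step 1: types.} For $x\in E$ define inductively
\[
r_j:=\max\{n\ge t_{j-1}:L_n(x)\le(1+1/m_j)L_{t_{j-1}}(x)\},\qquad t_j:=r_j+m_j .
\]
Then
\begin{equation}\label{eq:scale}
L_{t_j}(x)>(1+1/m_j)L_{t_{j-1}}(x),\qquad\text{and hence}\qquad L_{t_j}(x)\ge e^{\sqrt j/2}.
\end{equation}
Also $r_j\ge m_1+\dots+m_{j-1}$, so $j=o(r_j)$. Let $u_j=x_{t_{j-1}}\dots x_{r_j}$, which may have length zero, and let $v_j=x_{r_j}\dots x_{t_j}$. Put $l_j=\lceil L_{t_j}(x)\rceil$, and let $B_j$ be the largest integer power of $2$ not exceeding $S_{r_j}\psi(x)$. The \emph{type of order $j$} of $x$ is $(\kappa_1,\dots,\kappa_j)$, where
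\[
\kappa_i:=\Big(l_i,\ \lfloor\ell(u_i)\rfloor,\ \Big\lfloor\frac{i^2\psi(u_i)}{B_i}\Big\rfloor,\ \Big\lfloor\frac{i^2f(u_i)}{B_i}\Big\rfloor,\ r_i,\ v_i,\ B_i\Big).
\]

\smallskip
\emph{Step 2: there are few types.} We claim that the number of types of order $j$ with $l_j=l$ is at most $e^{\gamma_jl}$, where $\gamma_j\to0$ does not depend on $l$.

By \eqref{eq:ego}, $\psi(u_i)$ and $|f(u_i)|$ are at most $2S_{r_i}\psi(x)+D\le CB_i$. Moreover $l_i\le l$ and $\ell(u_i)\le l+D$. So the first four entries of $\kappa_1,\dots,\kappa_j$ can be chosen in at most $(Cl^2j^4)^j$ ways. This is $e^{O(\log^3l)}$, because $j\le4\log^2l$ by \eqref{eq:scale}.

Fix these entries and put $M_i=e^{\eta_il_i}$. Since $t_i\ge i$, \eqref{eq:ego} shows that $r_i$ and each of the $m_i+1$ symbols of $v_i$ are at most $M_i$. To count the values of $B_i$, let $\bar\psi(b)$ be the supremum of $\psi$ on $X_b\cap X^\infty$, and let $b$ maximise $\bar\psi$ among $x_0,\dots,x_{r_i-1}$. Then $b\le M_i$. Since $\inf\psi>0$ and $\psi$ varies by at most $D$ when the first symbol is fixed,
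\[
\bar\psi(b)/C\le S_{r_i}\psi(x)\le M_i\bar\psi(b).
\]
Hence $B_i$ takes at most $CM_i^2$ values, no matter how fast $\psi$ grows. The last three entries of $\kappa_1,\dots,\kappa_j$ can therefore be chosen in at most $C^j\exp\sum_{i\le j}(m_i+4)\eta_il_i$ ways.

For a point realising the fixed entries, \eqref{eq:scale} gives $l_i\le2(m_i+1)(L_{t_i}-L_{t_{i-1}})$. Put $\delta_i=2(m_i+4)(m_i+1)\eta_i$, so that $\delta_i\to0$. For any $k<j$,
\[
\sum_{i\le j}(m_i+4)\eta_il_i\le\sum_{i\le j}\delta_i(L_{t_i}-L_{t_{i-1}})\le l\Big(\sup_i\delta_i\prod_{k<i\le j}(1+1/m_i)^{-1}+\sup_{i>k}\delta_i\Big).
\]
The bracket tends to zero as $j\to\infty$ and then $k\to\infty$. This proves the claim.

\smallskip
\emph{Step 3: choosing a sequence of types.} For a type $\tau$ of order $j$, let $U(\tau)$ be the set of paths $u_j(x)$, where $x$ ranges over the points of $E$ of type $\tau$. These paths have the same length, the same endpoints and the same value of $\lfloor\ell\rfloor$. In particular $U(\tau)$ is finite. Let $N(\tau)=\prod_{i\le j}\#U(\tau|_i)$, where $\tau|_i$ is the truncation of $\tau$ to order $i$. The points of type $\tau$ are covered by $N(\tau)$ intervals of length at most $e^{1-l_j}$.

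Call $\tau$ \emph{poor} if $N(\tau)<e^{sl_j}$. By Step 2, the points of $E$ whose type of order $j$ is poor have $\omega$-measure at most
\[
C\sum_{l\ge e^{\sqrt j/2}}e^{(\gamma_j+s-s')l}.
\]
The sum of these bounds over all large $j$ is finite. By the Borel--Cantelli lemma there is $x^*\in E$ whose types $\tau_j$ satisfy
\begin{equation}\label{eq:rich}
\log N(\tau_j)\ge sL_{t_j}(x^*)\quad\text{for all large }j.
\end{equation}
From now on $r_j,t_j,v_j$ and $B_j$ are those of $x^*$. Let $\mu$ be the product of the uniform measures on the blocks
\[
\{x^*_0\dots x^*_{t_0}\},\ U(\tau_1),\ \{v_1\},\ U(\tau_2),\ \{v_2\},\ \dots,
\]
where blocks of length zero are omitted.

\smallskip
\emph{Step 4: properties of $\mu$.} On $U(\tau_i)$ the function $\ell$ varies by at most $1$, and $\psi$ and $f$ vary by at most $B_i/i^2$. The sequence $B_i$ is non-decreasing and unbounded, so $\sum_{i\le j}B_i/i^2=o(B_j)$. Hence, for $y\in K_\mu$, $n\in\{r_j,t_j\}$ and $g\in\{\psi,f\}$,
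\begin{equation}\label{eq:shadow}
L_n(y)=L_n(x^*)+O(j),\qquad S_ng(y)=S_ng(x^*)+o(S_n\psi(x^*)).
\end{equation}
There are at most $2j+1$ blocks up to time $t_j$. So (P1) and (P2) follow from \eqref{eq:scale}, \eqref{eq:shadow} and $j=o(r_j)$. Condition (P3) holds because $\ell\le L_{r_j}(x^*)/m_j+D+1$ on $U(\tau_j)$.

Now let $y\in K_\mu$ and $t_{j-1}\le n\le t_j$. By the definition of $U(\tau_j)$, there is $z\in E$ of type $\tau_j$ that agrees with $y$ from time $t_{j-1}$ to time $t_j$. Up to time $t_j$ the point $z$ agrees with a point of $K_\mu$, so \eqref{eq:shadow} at time $t_{j-1}$ applies to both $y$ and $z$. It follows that
\[
L_n(y)=L_n(z)+O(j),\qquad S_ng(y)=S_ng(z)+o(S_n\psi(z))\quad(g=\psi,f).
\]
Apply \eqref{eq:ego} to $z$, and recall that $y_n=z_n$. We find that $Q_n(y)\to\alpha$ and $\log y_n=o(L_n(y))$, uniformly on $K_\mu$. Thus (P4) holds, $\mu\in\PP(\alpha)$ and $K_\mu\subset X_S$.

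Finally, the entropy of $\mu$ up to either of the times $r_j$ and $t_j$ is $\log N(\tau_j)$. So \eqref{eq:rich} and \eqref{eq:shadow} give $d(\mu)\ge s$.
\end{proof}

\subsection{The conical set}

\begin{lema}\label{lem:loop}
For each $k$ let $\Gamma_k$ be a non-empty finite set of loops with a common base symbol and a common length $m_k$, where $m_k\to\infty$. If $\max_{w\in\Gamma_k}|f(w)|/\psi(w)\to0$, then
\[
V^*(\alpha)\ge\limsup_{k\to\infty}\frac{\log\#\Gamma_k}{\max_{\Gamma_k}\ell}.
\]
\end{lema}

\begin{proof}
Average the uniform Bernoulli measure on concatenations from $\Gamma_k$ over $m_k$ iterates. This gives $\rho_k\in\M_c$ with $m_kh(\rho_k)=\log\#\Gamma_k$. By \eqref{eq:dist}, $m_k\log\xi\le m_k\lambda(\rho_k)\le\max_{\Gamma_k}\ell+D$. Finally $|\int f\,d\rho_k|\le o(1)\int\psi\,d\rho_k+O(1/m_k)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:con}]
Let $J_a$ be the set of $x\in J(\alpha)$ such that $x_0=a$ and $x_na$ is admissible infinitely often. By mixing, $J(\alpha)\cap X_C$ is a countable union of Lipschitz images of subsets of the sets $J_a$. Suppose $J_a\ne\emptyset$, and let $s=0$ or $0<s<\dim_HJ_a$. For $\eps>0$, let $\Gamma(n,l)$ be the set of loops $w$ at $a$ with
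\[
|w|=n,\qquad\lceil\ell(w)\rceil=l,\qquad|f(w)|\le\eps\psi(w).
\]
This set is finite. By (3), applied to periodic points, it is empty unless $l\ge n\log\xi-D$.

If $x\in J_a$, then for infinitely many $n$ the word $w=x_0\dots x_{n-1}a$ belongs to some $\Gamma(n,l)$. Bounded distortion of $T^n$ on $I_{n-1}(x)$ then gives $|I_{n-1}(x)|\le e^{D-\ell(w)}$. Suppose that $\#\Gamma(n,l)<e^{sl}$ for all large $n$ and all $l$. These covers would then give $\dim_HJ_a\le s$ if $s>0$, and $J_a=\emptyset$ if $s=0$. So $\#\Gamma(n,l)\ge e^{sl}$ for some pairs with $n$ arbitrarily large. As $\eps$ is arbitrary, Lemma \ref{lem:loop} yields
\begin{equation}\label{eq:conup}
\dim_H(J(\alpha)\cap X_C)\le V^*(\alpha).
\end{equation}

Conversely, suppose $V^*(\alpha)\ne-\infty$. Choose $\rho_k\in\M_c$ with $\int\phi\,d\rho_k/\int\psi\,d\rho_k\to\alpha$ and $h(\rho_k)/\lambda(\rho_k)\to V^*(\alpha)$. By mixing, the finitely many symbols charged by $\rho_k$ can be joined to and from the symbol $1$ by paths of a common length. Attach these paths to $\rho_k$-typical words. By the ergodic theorem and the Shannon--McMillan--Breiman theorem we obtain, for all large $m$, a set of at least $e^{m(h(\rho_k)-1/k)}$ loops at $1$ of length $m$. On these loops $\ell/m$, $\phi/m$ and $\psi/m$ are within $1/k$ of $\lambda(\rho_k)$, $\int\phi\,d\rho_k$ and $\int\psi\,d\rho_k$. Their symbols lie in a finite set depending only on $k$.

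Let $k(j)\to\infty$ so slowly that, for large $j$, such a set $W_j$ exists with $k=k(j)$ and $m=j^2$, and $|\phi|$, $\psi$ and $|\log|T'||$ are at most $\sqrt j$ on the symbols involved. For the remaining $j$ let $W_j$ be a single loop at $1$. Let $\mu$ be the product of the uniform measures on the $W_j$. Then $n_j\sim j^3/3$, and sums within the $j$th block are $O(j^{5/2})$. On $K_\mu$ we have
\[
S_{n_j}g=\sum_{i\le j}i^2\int g\,d\rho_{k(i)}+o(n_j)\quad(g=\phi,\psi),\qquad L_{n_j}=\sum_{i\le j}i^2\lambda(\rho_{k(i)})+o(n_j).
\]
Since $\inf\psi>0$ and $\lambda(\rho_k)\ge\log\xi$, conditions (P1)--(P4) hold, $\mu\in\PP(\alpha)$ and $d(\mu)\ge V^*(\alpha)$. Also $K_\mu\subset X_R$. By Lemma \ref{lem:low},
\[
V^*(\alpha)\le\sup\{d(\mu):\mu\in\PP(\alpha),\ K_\mu\subset X_R\}\le\dim_H(J(\alpha)\cap X_R).
\]
Together with \eqref{eq:conup} this proves the proposition.
\end{proof}

\begin{rem}\label{rem:ijt}
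Suppose, as in \cite{ijt}, that $\limsup_nS_n\psi/n$ is bounded on $J(\alpha)\cap X_R$. Suppose also that $\alpha$ lies strictly between the quotients of two periodic orbits, which is how interiority is used there. To cover $J(\alpha)\cap X_R$ we then only need loops with $\psi(w)\le C|w|$, so the measures of Lemma \ref{lem:loop} satisfy $\int f\,d\rho_k\to0$. Mixing in a vanishing proportion of one of the two periodic measures makes this integral zero. Hence $V^*(\alpha)\le V(\alpha)$. The reverse inequality follows from the approximation result \cite[Lemma 3.3]{ijt}, so the recurrent part has dimension $V(\alpha)$.
\end{rem}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:low} gives the lower bound in \eqref{eq:main}. Lemma \ref{lem:up} and Proposition \ref{prop:con} give the upper bound.

Under (a), label the intervals in order of non-increasing length. For each $t>0$ the sequence $i|X_i|^t$ is bounded, so $\log i\le t\log(1/|X_i|)+C_t$. By \eqref{eq:grow}, $X_S=X^\infty$. Under (b), label the symbols in order of distance from the fixed symbol. Then $\log x_n=o(n)$ for every $x$, and again $X_S=X^\infty$. Under (c), $X_C=X^\infty$.
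\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:press}]
By the assumption on $\ell$, each symbol has finitely many successors. Also, both $I_{ab}$ and its complement occupy a definite proportion of $X_a$. By bounded distortion, $L_{n+1}-L_n$ is therefore bounded away from $0$ and $\infty$. We have $\log Z_m^{a,b}(q,s)=\max_p\big(H(p)+\sum_wp(w)(qf(w)-s\ell(w))\big)$, where $p$ ranges over probability vectors on the paths in question. So the minimax theorem gives
\begin{multline}\label{eq:dual}
\inf_q\big(\log Z^{a,b}_m(q,s)+\eps m|q|\big)\\
=\sup\Big\{H(p)-s\sum_wp(w)\ell(w):\Big|\sum_wp(w)f(w)\Big|\le\eps m\Big\}.
\end{multline}
If \eqref{eq:press} holds, maximisers $p_j$ in \eqref{eq:dual} define a measure $\mu\in\PP(\alpha)$ with $d(\mu)\ge s$. Hence $\dim_HJ(\alpha)\ge s$.

Conversely, let $\mu\in\PP(\alpha)$ and $s=d(\mu)$, and take $\nu$ from Lemma \ref{lem:low}. Let $\mathcal N$ consist of the endpoints of the blocks of $\nu$, together with all times inside blocks that contain a single path. At a time $n\in\mathcal N$ the symbol is constant on $K_\nu$, the past and the future are independent, and the entropy of the past is at least $s\int L_n\,d\nu-o(n)$. By (P3), the gaps of $\mathcal N$ are $o(n)$.

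Choose $\delta_n\searrow0$ with $\delta_n\ge n^{-1/4}$ and $|S_kf|\le\delta_n^2k$ on $K_\nu$ for all $k\ge n$. Let $n_1'=n_1$, and let $n'_{j+1}$ be the first element of $\mathcal N$ beyond $(1+\delta_{n'_j})n'_j$. Then $n'_{j+1}/n'_j\to1$ and $n'_j/j^2\to\infty$. The paths $w$ followed by points of $K_\nu$ between consecutive times $n'_j$ satisfy $f(w)=o(|w|)$. Using their laws in \eqref{eq:dual} gives \eqref{eq:press}, and Theorem \ref{thm:main} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rev}]
Let $\mu\in\PP(\alpha)$ and take $\nu$ from Lemma \ref{lem:low}. Let $\Gamma_j$ consist of the loops $u\bar v$, where $u$ and $v$ range over the $N_j$ initial paths of length $n_j$ of points of $K_\nu$. Then $\#\Gamma_j=N_j^2$. On $\Gamma_j$ we have $\ell\le2\max_{K_\nu}L_{n_j}+o(n_j)$ and $|f|=o(\psi)$. Every loop in $\Gamma_j$ also has $\ell\ge2n_j\log\xi-D$, so the error $o(n_j)$ is negligible. By \eqref{eq:sel} and Lemma \ref{lem:loop}, $V^*(\alpha)\ge d(\mu)$. Now apply Theorem \ref{thm:main} and Proposition \ref{prop:con}.
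\end{proof}

\section{Limits of the variational principle}\label{sec:ex}

Both examples in this section are piecewise linear and are built in the same way. We start from a strongly connected directed graph with finite out-degrees and at least one edge from a vertex to itself. To the vertices we assign disjoint closed intervals $Y_v\subset(0,1]$ that accumulate only at $0$. To the edges $e$ leaving $v$ we assign disjoint closed intervals $X_e\subset Y_v$. If $e$ ends at $v'$, then $T$ maps $X_e$ affinely and increasingly onto $Y_{v'}$. If all slopes are at least $2$, this is an EMV map whose symbols are the edges. Throughout, $\psi\equiv1$.

\subsection{Exponential escape}
The first example shows that condition (a) is sharp. It exploits the dependence of the dimension of a Moran set on the placement of its intervals, which is known from the work of Feng, Wen and Wu \cite{fww}.

\begin{teo}\label{thm:geom}
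For every $t>0$ there are piecewise linear EMV maps $T_1$ and $T_2$ with $\sum_i|X_i|^t<\infty$ that have the same coding, the same slopes and the same lengths $|I_w|$, and a potential $\phi$ depending only on the first symbol, such that $\dim_HJ(1)$ is different for the two maps.
\end{teo}

\begin{proof}
Take an integer $p\ge3$ with $2pt>1$. For $k\ge0$ put $N_k=2^{2^k}$, $y_k=N_k^{-p}$ and $Y_k=[2y_k,3y_k]$. The vertex $k$ has $N_k$ forward edges to $k+1$ and one return edge to $0$. The return edge is given the last quarter of $Y_k$. The forward edges are given intervals of length $y_{k+1}/2$ with left endpoints $2y_k+i\delta_k$, for $0\le i<N_k$, where
\[
\delta_k=y_k/(2N_k)\ \text{ for }T_1,\qquad\delta_k=y_{k+1}\ \text{ for }T_2.
\]
Since $y_{k+1}\le y_k/(2N_k)$, these intervals are disjoint and lie in the left half of $Y_k$. The two maps have the same slopes and the same lengths $|I_w|$, and $\sum_e|X_e|^t\le\sum_k(N_k^{1-2pt}+N_k^{-pt})<\infty$.

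Let $\phi=1$ on forward edges and $\phi=-k$ on the return edge from $k$. Then $S_n\phi$ is the current vertex minus the initial vertex. So $J(1)$ consists of the orbits that use return edges only finitely often. Its dimension is that of the set $F\subset Y_0$ of orbits that never use them. At stage $k$, the set $F$ is covered by $M_k=N_0\cdots N_{k-1}=N_k/2$ intervals of length $d_k=2^{-k}y_k$.

For $T_2$, the part of $F$ in each of these intervals has diameter at most $N_ky_{k+1}=N_k^{1-2p}$. Hence $\dim_HF\le1/(2p-1)$.

For $T_1$, give each interval of stage $k$ mass $1/M_k$. If $s<1/p$ then $1/M_k\le Cd_k^s$. An interval $\Delta$ with $d_{k+1}\le|\Delta|<d_k$ meets at most two intervals of stage $k$. Within each of them it meets at most $2+2N_k|\Delta|/d_k$ intervals of stage $k+1$. So its mass is at most
\[
\frac4{M_{k+1}}+\frac{4|\Delta|}{d_kM_k}\le C|\Delta|^s .
\]
Hence $\dim_HF\ge1/p>1/(2p-1)$.
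\end{proof}

\subsection{Conformal measures}
A natural time-homogeneous substitute for invariant probabilities is the class of conformal measures, which may be dissipative. A Borel measure $m$ on $X^\infty$, finite on each $X_e$, is \emph{conformal} for $g\in\mathcal R$ if $m(TA)=\int_Ae^{-g}\,dm$ for every Borel set $A\subset X^\infty$ contained in a single $X_e$. For the map below, this class includes every homogeneous Markov chain on the graph with positive transition probabilities.

\begin{teo}\label{thm:conf}
There are a piecewise linear EMV map satisfying (a) and (b), and a bounded potential $\phi$ depending only on the first symbol, such that $\dim_HJ(0)\ge1/6$ but $m(J(0))=0$ for every conformal measure $m$ of every $g\in\mathcal R$.
\end{teo}

\begin{proof}
For $r\ge16$ let $k_r=\lfloor\log\log r\rfloor$ and $R_r=\{2^r+\lfloor i2^r/k_r\rfloor:0\le i<k_r\}$, and put $R=\bigcup_rR_r$. The vertices are $k$ and $k'$ for $k\ge0$, with $0'=0$. The edges are as follows:
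\begin{itemize}
\item two ascending edges from $k$ to $k+1$, on which $\phi=1$;
\item for $k\in R$, a waiting edge from $k$ to itself, on which $\phi=-1$;
\item for $k\ge1$, an edge from $k$ to $k'$ with $\phi=-1$, and an edge from $k'$ to $(k-1)'$ with $\phi=-2$.
\end{itemize}
Let $|Y_k|=|Y_{k'}|=2^{-k-3}$, and give each edge leaving $v$ one eighth of $Y_v$. Then (a) and (b) hold, and $L_n=n\log8$.

Consider the orbits that ascend from $0$ and, at each $k\in R$, wait until the Birkhoff sum is back to zero. The gaps of $R$ are $o(k)$, so these orbits lie in $J(0)$. Choosing the ascending edges uniformly gives $I_n(x)$ mass $2^{-n/2+o(n)}$, while its length is a constant times $8^{-n}$. Hence $\dim_HJ(0)\ge1/6$.

Let $m$ be conformal for $g$. Let $F$ be the set of orbits that start at $0$, use only ascending and waiting edges, and tend to infinity. Every circuit through $0$ has $\phi$-average at most $-1/2$, and an orbit that waits forever has average $-1$. So every orbit in $J(0)$ shares a tail with an orbit in $F\cap J(0)$. The branches of $T$ and their inverses preserve null sets, so it suffices to show that $m(F\cap J(0))=0$. Suppose not, and let $\mathbb P$ be the normalised restriction of $m$ to $F$.

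Let $\tau_k$ be the number of waiting steps at $k$, with $\tau_k=0$ for $k\notin R$. For $k\in R$, let $\theta_k$ be the value of $e^g$ at the fixed point of the waiting edge. Fix the history $u$ of the orbit up to its arrival at $k$. By conformality and bounded distortion, the measure of the set of orbits in $F$ with history $u$ and $\tau_k=t$ is $c(u)\theta_k^t$, up to a factor bounded in terms of $g$ alone. Here $c(u)$ does not depend on $t$. It follows that $\theta_k<1$ and
\begin{equation}\label{eq:geo}
C^{-1}\theta_k^t\le\mathbb P(\tau_k\ge t\mid u)\le C\theta_k^t .
\end{equation}

On $F\cap J(0)$ we have $\sum_{k<n}\tau_k\sim n$. This has two consequences. The first is that $\tau_k=o(k)$. The second is that, for all large $r$, some $k\in R_r$ has $\tau_k\ge t_r:=\lceil2^{r-1}/k_r\rceil$. By the second and \eqref{eq:geo}, there are $c>0$ and, for all large $r$, a non-random vertex $k(r)\in R_r$ with $\theta_{k(r)}^{t_r}\ge c/k_r$. Since $2^r\le2k_rt_r$, we get
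\[
\mathbb P(\tau_{k(r)}\ge2^r\mid u)\ge C^{-1}(c/k_r)^{2k_r}\ge1/r
\]
for all large $r$ and every history $u$ up to $k(r)$. By the conditional Borel--Cantelli lemma, almost surely $\tau_{k(r)}\ge2^r>k(r)/2$ for infinitely many $r$. This contradicts $\tau_k=o(k)$ on a set of positive probability.
\end{proof}

\begin{thebibliography}{FJLR}

\bibitem[BG]{bg} I. B\'ar\'any and V. S. Grinberg, \emph{On some combinatorial questions in finite-dimensional spaces.} Linear Algebra Appl. \textbf{41} (1981), 1--9.

\bibitem[BS]{bs} L. Barreira and B. Saussol, \emph{Variational principles and mixed multifractal spectra.} Trans. Amer. Math. Soc. \textbf{353} (2001), 3919--3944.

\bibitem[BT]{bt} H. Bruin and M. Todd, \emph{Transience and thermodynamic formalism for infinitely branched interval maps.} J. London Math. Soc. \textbf{86} (2012), 171--194.

\bibitem[DS]{ds} T. Das and D. Simmons, \emph{The Hausdorff and dynamical dimensions of self-affine sponges: a dimension gap result.} Invent. Math. \textbf{210} (2017), 85--134.

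\bibitem[FJLR]{fjlr} A. Fan, T. Jordan, L. Liao and M. Rams, \emph{Multifractal analysis for expanding interval maps with infinitely many branches.} Trans. Amer. Math. Soc. \textbf{367} (2015), 1847--1870.

\bibitem[FWW]{fww} D. Feng, Z. Wen and J. Wu, \emph{Some dimensional results for homogeneous Moran sets.} Sci. China Ser. A \textbf{40} (1997), 475--482.

\bibitem[GR]{gr} K. Gelfert and M. Rams, \emph{The Lyapunov spectrum of some parabolic systems.} Ergodic Theory Dynam. Systems \textbf{29} (2009), 919--940.

\bibitem[GJK]{gjk} M. Gr\"oger, J. Jaerisch and M. Kesseb\"ohmer, \emph{Thermodynamic formalism for transient dynamics on the real line.} Nonlinearity \textbf{35} (2022); arXiv:1905.09077.

\bibitem[IJ]{ij} G. Iommi and T. Jordan, \emph{Multifractal analysis for quotients of Birkhoff sums for countable Markov maps.} Int. Math. Res. Not. IMRN (2015), no. 2, 460--498.

\bibitem[IJT]{ijt} G. Iommi, T. Jordan and M. Todd, \emph{Transience and multifractal analysis.} Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{34} (2017), 407--421; arXiv:1309.0720.

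\bibitem[JK]{jk} J. Jaerisch and M. Kesseb\"ohmer, \emph{Dimension spectra of escaping sets for one-dimensional random walks with a reflecting boundary.} Preprint, arXiv:2611.40728.

\bibitem[JT]{jt} J. Jaerisch and H. Takahasi, \emph{Mixed multifractal spectra of Birkhoff averages for non-uniformly expanding one-dimensional Markov maps with countably many branches.} Adv. Math. \textbf{385} (2021), 107778.

\bibitem[M]{ma} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces.} Cambridge University Press, 1995.

\bibitem[RU]{ru} L. Rempe-Gillen and M. Urba\'nski, \emph{Non-autonomous conformal iterated function systems and Moran-set constructions.} Trans. Amer. Math. Soc. \textbf{368} (2016), 1979--2017.

\bibitem[R]{r} T. Rush, \emph{Multifractal analysis for Markov interval maps with countably many branches.} Nonlinearity \textbf{36} (2023), 2038--2073.

\end{thebibliography}
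\end{document}
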